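# Third-order effective spin chain and nonreciprocal spin transport for multicomponent anyons in one-dimensional optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the generalized effective spin-chain (GESC) description of strongly interacting $N$-component lattice anyons from order $J^2/U$ to order $J^3/U^2$, with a controlled remainder. The result covers fermion- and boson-type anyons in any spin-independent trap. The extra order is needed for directional transport: the part of the second-order exchange that is odd in the statistical phase $\theta$ is exactly an energy current, and it vanishes when the charges are at rest. The third-order chain contains a three-spin chirality, whose bulk coefficient we find in closed form at every filling below one. This term shifts the local time of the spin chain by an amount per particle that is independent of the interaction strengths, of $N$, and of the anyon type. For nondegenerate spectra we obtain the leading $\theta$-odd part of any density observable, with an error that is uniform over all times. An impurity in a gas at rest, for which the second-order GESC predicts no asymmetry, develops a right–left imbalance given by an explicit Bessel-function law. All results take $U\to\infty$ at fixed system size first.

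## I. Introduction

In one dimension, strongly repelling particles keep their left-to-right order for a long time. Their positions then behave as spinless fermions, and their internal states form a spin chain whose couplings are set by the charge state. This picture originates in the large-$U$ Hubbard chain [1,2]. It was later developed for trapped continuum gases [3–5] and for lattice spinor gases [6]. These spin chains are all of first order in the inverse interaction strength.

Occupation-dependent tunneling phases turn a Hubbard chain into a model of anyons [7,8], which has been realized with cold atoms [9]. A characteristic signal is the asymmetric expansion of a symmetric initial state [9,10], and it also occurs with two components [11,12]. Symmetry ties this asymmetry to the $\theta$-odd part of the dynamics, but does not fix its size.

Basak, Guan, and Pu [13] recently derived the GESC for $N$-component anyons to order $J^2/U$. There the statistical phase enters through exchange coefficients $\mathcal C_\ell(\theta)$. Evaluating these in a time-dependent charge state, they found a contribution proportional to $\sin\theta$. They traced to it the numerically observed imbalance of a released impurity, which rises and then levels off. This leaves open how large the asymmetry can become, whether second order determines it, and whether it survives when the charges are at rest.

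Here we answer these questions. We show that the $\sin\theta$ contribution is a total time derivative, so its effect stays of order $J/U$. A third-order term, acting over the exchange time $U/J^2$, contributes at the same order. We derive the complete third-order chain and evaluate its $\theta$-odd part. We know of no earlier third-order spin chain for multicomponent anyons below unit filling.

Several tools are borrowed. The gap variables used below are those of the phase model [14]. Generating a current by a position-weighted energy is the boost construction of Refs. [15,16]. Third-order spin chirality is familiar from Hubbard triangles threaded by flux [17], whereas the present chain has no loops. Our bulk limit adapts an idea from Tao's treatment of a single eigenvalue gap [18].

Section II defines the model, and Sec. III gives the third-order chain. Section IV evaluates its bulk coefficients. Section V identifies the statistical signature, Sec. VI applies it to impurities, and Sec. VII concludes. The longer derivations are in Appendices A–D.

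## II. System

### A. Multicomponent Anyon–Hubbard model

We take $M$ particles on an open chain of $L$ sites, with $2\le M<L$, $J>0$, and $\hbar=1$. After the generalized Jordan–Wigner transformation [7,13], the Hamiltonian is $H(\theta)=H_1(\theta)+H_{\rm int}$, where

$$
\begin{aligned}
H_1&=-J\sum_{j,\alpha}\big(c^\dagger_{j+1,\alpha}e^{i\theta n_j}c_{j,\alpha}+\text{H.c.}\big)+\sum_j v_jn_j,\\
H_{\rm int}&=\sum_{j,\alpha<\beta}U_{\alpha\beta}n_{j,\alpha}n_{j,\beta}+\sum_{j,\alpha}\frac{V_\alpha}{2}n_{j,\alpha}(n_{j,\alpha}-1).
\end{aligned}\tag{1}
$$

The $c_{j,\alpha}$ are bosons ($\eta=+1$) or fermions ($\eta=-1$), and the trap $v_j$ is arbitrary. Each interaction is a fixed positive multiple of a scale $U$. The symbol $O(U^{-k})$ refers to $U\to\infty$ with all other data fixed. We call a state *hard-core* if no site is multiply occupied.

### B. Symmetries

Complex conjugation in the occupation basis maps $H(\theta)$ to $H(-\theta)$. In a symmetric trap, so does reflection followed by the gauge factor $\exp[i\theta\sum_jn_j(n_j-1)/2]$ [10]. This factor commutes with all densities and equals one on hard-core states. Hence, for a reflection-symmetric hard-core initial state, every right–left imbalance is odd in $\theta$.

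## III. Third-order GESC Hamiltonian

### A. Spin–charge mapping

The hard-core states $c^\dagger_{x_1,\alpha_1}\cdots c^\dagger_{x_M,\alpha_M}|0\rangle$, with $x_1<\dots<x_M$, span a product of a charge space and a chain of $M$ spins. Let $\nu_\ell=x_{\ell+1}-x_\ell-1$ count the holes between particles $\ell$ and $\ell+1$, with $x_0=0$ and $x_{M+1}=L+1$. Let $e_\ell$ lower $\nu_\ell$ by one, and let $P_\ell$ project onto $\nu_\ell=0$. Then

$$
e_\ell e_\ell^\dagger=1,\qquad e_\ell^\dagger e_\ell=1-P_\ell ,\tag{2}
$$

and operators on different gaps commute. The operators

$$
T_\ell=e^\dagger_{\ell-1}e_\ell,\qquad b_\ell=P_\ell e^\dagger_{\ell-1}e_{\ell+1},\qquad Y_\ell=P_\ell P_{\ell+1}e^\dagger_{\ell-1}e_{\ell+2}\tag{3}
$$

move one particle, an adjacent pair, and an adjacent triple one site to the right. With $K_\ell=T_\ell+T_\ell^\dagger$, the spinless-fermion Hamiltonian and its part to the right of bond $\ell$ are

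$$
H_{\rm C}=\sum_{m=1}^M\epsilon_m,\qquad H_{>\ell}=\sum_{m>\ell}\epsilon_m,\qquad \epsilon_m=-JK_m+v_{x_m}.\tag{4}
$$

Particles $\ell$ and $\ell+1$ can be brought onto one site from either side. This is described by

$$
d_\ell=\langle\nu_\ell=0|\,\big(e^\dagger_{\ell-1}+e^{-i\theta}e^\dagger_{\ell+1}\big).\tag{5}
$$

The exchange coefficient of Ref. [13] is $\mathcal C_\ell=\langle\hat{\mathcal C}_\ell\rangle$, where

$$
\hat{\mathcal C}_\ell=d_\ell^\dagger d_\ell=A_\ell+D_\ell\sin\theta,\qquad
A_\ell=2P_\ell+(b_\ell+b_\ell^\dagger)\cos\theta,\qquad D_\ell=i(b_\ell-b_\ell^\dagger).\tag{6}
$$

On the spin side, let $\mathcal E_\ell$ swap spins $\ell$ and $\ell+1$. Let $u_\ell$ multiply $|\alpha\beta\rangle$ on these spins by $U_{\alpha\beta}$, with $U_{\alpha\alpha}=V_\alpha$ (immaterial for fermions). Define

$$
R_\ell=(1+\eta\,\mathcal E_\ell)\,u_\ell^{-1}.\tag{7}
$$

Both second-order chains of Ref. [13] then read $h^{(2)}=\sum_\ell h_\ell$, with $h_\ell=-J^2\mathcal C_\ell R_\ell$.

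### B. The odd exchange is an energy current

**Result 1.** *For every trap,*

$$
J^2D_\ell=i[H_{\rm C},H_{>\ell}].\tag{8}
$$

*Moreover, $\mathcal C_\ell(\theta)>0$ for all $\ell$ and $\theta$ in every Slater-determinant eigenstate of $H_{\rm C}$.*

To prove Eq. (8), note that $K_m$ changes only $x_m$, and that $K_m$ and $K_{m'}$ commute for $|m-m'|\ge2$. Thus $[H_{\rm C},H_{>\ell}]=J^2[K_\ell,K_{\ell+1}]$. Equation (2) gives $[T_\ell,T_{\ell+1}]=b_\ell$ and $[T_\ell,T^\dagger_{\ell+1}]=0$. The commutator is therefore $J^2(b_\ell-b_\ell^\dagger)$.

For positivity, a one-particle eigenfunction at site $j$ equals its nonzero value at site 1 times a polynomial of degree $j-1$ in its energy. The one-particle energies are distinct. The amplitude $\varphi(1,2,\dots,M)$ is thus a nonzero multiple of a Vandermonde determinant, so $P_\ell\varphi\neq0$. Now represent $\varphi$ by the polynomial $\sum_\nu\varphi(\nu)\prod_mz_m^{\nu_m}$. The map $d_\ell$ sets $z_\ell=0$ and multiplies by $z_{\ell-1}+e^{-i\theta}z_{\ell+1}$. A product of nonzero polynomials is nonzero, so $\mathcal C_\ell=\|d_\ell\varphi\|^2>0$.

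Under evolution by $H_{\rm C}$, the odd part of the time-dependent coefficient of Ref. [13] consequently obeys

$$
J^2\int_0^t\mathcal C^{\rm odd}_\ell(\theta,t')\,dt'=\sin\theta\,\big[\langle H_{>\ell}\rangle_t-\langle H_{>\ell}\rangle_0\big].\tag{9}
$$

The right side is $\sin\theta$ times the energy that has crossed bond $\ell$. It is bounded in time, and it vanishes for a stationary charge state.

### C. Fermion- and boson-type anyons at third order

Let $E$ be a simple eigenvalue of $H_{\rm C}$ with real normalized eigenvector $\varphi$. Write $G=(1-|\varphi\rangle\langle\varphi|)/(H_{\rm C}-E)$. Brackets denote expectations in $\varphi$, and $\langle O;O'\rangle=\langle OO'\rangle-\langle O\rangle\langle O'\rangle$. A *spin observable* acts only on the spin chain and vanishes outside the hard-core space.

**Result 2.** *On its invariant subspace near $\varphi\otimes(\text{spins})$, $H(\theta)$ is unitarily equivalent to $h+O(U^{-3})$, where*

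$$
h=E+h^{(2)}+h^{\rm ev}+h^{\rm odd},\qquad h^{\rm odd}=J^3\sum_{\ell=1}^{M-2}\kappa_\ell\; i[R_\ell,R_{\ell+1}],\tag{10}
$$

$$
\kappa_\ell=\langle Y_\ell\rangle\sin2\theta-\frac{\sin\theta}{J}\Big(\langle A_\ell;H_{>\ell+1}\rangle-\langle A_{\ell+1};H_{>\ell}\rangle\Big).\tag{11}
$$

*The remaining third-order part is real and even in $\theta$:*

$$
h^{\rm ev}=\frac{J^2}{2}\sum_\ell\langle Z_\ell\rangle R_\ell^2-J^3\cos2\theta\sum_\ell\langle Y_\ell\rangle\{R_\ell,R_{\ell+1}\}-J^4\sum_{\ell,m}\Gamma_{\ell m}R_\ell R_m .\tag{12}
$$

*Here $\Gamma_{\ell m}=\langle A_\ell GA_m\rangle+\sin^2\theta\,\langle D_\ell GD_m\rangle$, and $Z_\ell$ is given in Eq. (A3). For an initial state $\varphi\otimes\chi$, evolution by $h$ gives every spin observable with error $O(U^{-2}+|t|U^{-3})$.*

The derivation is in Appendix A. For two fermion-type components,

$$
h^{\rm odd}=\frac{4J^3}{U^2}\sum_\ell\kappa_\ell\,\mathbf S_\ell\cdot(\mathbf S_{\ell+1}\times\mathbf S_{\ell+2}),
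$$

which is a scalar spin chirality.

The first term of Eq. (11) comes from a doubly occupied site moving past a third particle. The second comes from virtual excitation of the charge state by one exchange and its relaxation by the next. Such a process normally requires a sum over all charge excitations. Equation (8) reduces that sum to an equal-time correlation.

## IV. Ground-state properties

**Result 3.** *Let $v=0$ and let $\varphi$ be the charge ground state. Let $L\to\infty$ with $M/L\to n\in(0,1)$, and fix $\delta>0$. Uniformly for $\delta M\le\ell\le(1-\delta)M$, we have $\mathcal C_\ell\to\mathcal C$ and $\kappa_\ell\to\kappa$, where*

$$
\mathcal C=2n\big[1-s^2+(s^2-sc)\cos\theta\big],\tag{13}
$$

$$
\kappa=4ns\sin\theta\,\Big\{1+sc-2s^2+2\Big[s^2-sc-\tfrac13(1-c^2)\Big]\cos\theta\Big\},\tag{14}
$$

*with $s=\sin(\pi n)/(\pi n)$ and $c=\cos\pi n$.*

The proof is in Appendix C. At $\theta=0$, Eq. (13) is the known Hubbard exchange [2]. For general $\theta$, it shows that the approximate rescaling of the couplings seen in Ref. [13] becomes exact in the bulk.

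Equation (14) gives the leading change in the bulk that is odd in $\theta$. Its limiting forms are

$$
\kappa\simeq\tfrac{8\pi^4}{45}\,n^5\sin\theta\,(1+\cos\theta)\quad(n\to0),\qquad \kappa\simeq4(1-n)\sin\theta\quad(n\to1).\tag{15}
$$

The chirality therefore requires both fractional statistics and mobile holes.

## V. Statistical signatures

### A. Chirality as a shift of local time

Since $\mathcal C_\ell>0$, we can define times $\tau_\ell$ and an operator $\Xi$ by

$$
\tau_1=0,\qquad \tau_{\ell+1}-\tau_\ell=\frac{\kappa_\ell}{J\,\mathcal C_\ell\,\mathcal C_{\ell+1}},\qquad \Xi=-\sum_\ell\tau_\ell h_\ell .\tag{16}
$$

Only neighboring $h_\ell$ fail to commute, so

$$
i[\Xi,h^{(2)}]=\sum_\ell(\tau_{\ell+1}-\tau_\ell)\,i[h_\ell,h_{\ell+1}]=h^{\rm odd}.
$$

Because $\Xi=O(U^{-1})$, it follows that

$$
h=e^{i\Xi}\big(E+h^{(2)}+h^{\rm ev}\big)e^{-i\Xi}+O(U^{-3}).\tag{17}
$$

The factor $e^{i\Xi}$ advances bond $\ell$ by the time $\tau_\ell$. The chain thus behaves as a time-reversal-invariant chain whose clocks are offset from bond to bond. In the bulk the offset per particle is

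$$
\tau(\theta,n)=\frac{\kappa}{J\mathcal C^2}.\tag{18}
$$

It contains no reference to $U_{\alpha\beta}$, $V_\alpha$, $N$, or $\eta$. At low filling and fixed $|\theta|<\pi$, $\tau\simeq2\tan(\theta/2)/(5nJ)$. At $n=1/2$ and $\theta=\pi/2$, $\tau\approx0.68/J$.

### B. The odd signal at all times

We now allow an arbitrary hard-core initial state, the same for $\pm\theta$. Let $O$ be an observable that commutes with the hard-core projector, such as any function of the densities. Define

$$
O_{\rm odd}(t)=\tfrac12\big[\langle O(t)\rangle_\theta-\langle O(t)\rangle_{-\theta}\big].
$$

A first bound needs no spectral assumption. By Eq. (8), conjugation with $\exp(i\sin\theta\sum_\ell H_{>\ell}R_\ell)$ removes $D_\ell$ from the effective Hamiltonian (A2), up to $O(U^{-2})$. Hence $O_{\rm odd}=O(U^{-1}+|t|U^{-2})$.

For nondegenerate spectra we can find the coefficient and remove the growth in time. Label the charge eigenstates by $a$, and evaluate $\mathcal C_{a\ell}$ and $\tau_{a\ell}$ in each. On the hard-core space define

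$$
X=\sum_\ell\Big[\sin\theta\,H_{>\ell}+\sum_a\Big(J^2\mathcal C_{a\ell}\tau_{a\ell}-\sin\theta\,\langle a|H_{>\ell}|a\rangle\Big)|a\rangle\langle a|\Big]\otimes R_\ell ,\tag{19}
$$

and set $X=0$ on the complement. This operator is proportional to $1/U$.

**Result 4.** *Fix the component populations. Suppose that $H_{\rm C}$ has simple spectrum, and that $h^{(2)}$ has simple spectrum in this sector for each charge level. Then, uniformly for all real $t$,*

$$
O_{\rm odd}(t)=i\big\langle[X-X(t),\,O(t)]\big\rangle+O(U^{-2}),\tag{20}
$$

*where operators evolve with $H(\theta)$ and the bracket is taken in the initial state.*

The proof is in Appendix B. The terms of Eq. (19) containing $H_{>\ell}$ describe the energy transfer of Eq. (9). The term containing $\tau_{a\ell}$ is of the same order, and is absent from the second-order GESC.

## VI. Dynamical applications

### A. Release from a pinning field

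Consider one impurity in a polarized host, in a symmetric trap and a symmetric hard-core initial state. This is the type of protocol studied in Ref. [13]. Here $h^{(2)}$ is tridiagonal, and its off-diagonal entries are nonzero by Result 1. Its spectrum is therefore automatically simple. The charge spectrum is simple for generic symmetric traps (Appendix B).

For such traps, Sec. II B and Result 4 show that the lattice imbalance $\mathcal A(t)$ is given by Eq. (20). In particular,

$$
\sup_t|\mathcal A(t)|\le4\|X\|+O(U^{-2})=O(J/U).\tag{21}
$$

The directional bias thus cannot build up to order one, however many exchanges occur.

### B. Impurity in a gas at rest

Now let $v=0$, let $M$ be odd, and let the charges start in their ground state. At $t=0$ only the central particle is in the impurity component. Let $U$ denote the host–impurity interaction.

Let $p_r(t)$ be the probability of finding the impurity $r$ places to the right of the central particle in the ordered sequence. Such distributions are accessible in spin-resolved microscope images [19]. Put $\mathcal A_{\rm s}=\sum_r{\rm sgn}(r)\,p_r$. The second-order GESC gives $\mathcal A_{\rm s}=0$ at all times.

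**Result 5.** *For both anyon types and any fixed ratio $V/U$, at fixed $z=2J^2\mathcal Ct/U$,*

$$
\lim_{L\to\infty}\lim_{U\to\infty}\frac UJ\,\mathcal A_{\rm s}=-\frac{2\kappa}{\mathcal C}\,z\,\big[\mathcal J_1(z)^2-\mathcal J_0(z)\mathcal J_2(z)\big],\tag{22}
$$

*where $\mathcal J_r$ are Bessel functions. As $z\to\infty$, the right side tends to $-4\kappa/(\pi\mathcal C)$.*

The derivation is in Appendix D. At $n=1/2$ and $\theta=\pi/2$, the plateau is $\mathcal A_{\rm s}\approx-0.52\,J/U$.

In the uniform chain with coefficients $\mathcal C$ and $\kappa$, the two fronts move at different speeds. To leading order,

$$
\frac1{v_{\rm L}}-\frac1{v_{\rm R}}=2\tau ,\tag{23}
$$

with speeds measured in particles per unit time. For $\kappa>0$ the right front is faster, although more of the probability lies on the left. The mean displacement vanishes at this order.

## VII. Summary and outlook

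We derived the third-order GESC for multicomponent anyons and determined its leading direction-dependent effects. They have two sources of equal order: energy transferred between the charges, and a spin chirality that persists when the charges are at rest. The chirality amounts to a time offset per particle, given in closed form by Eqs. (13), (14), and (18). Its consequences include the all-time formula (20) and the imbalance law (22).

The error bounds are not uniform in system size. They do not certify the expansion at the parameters simulated in Ref. [13], and we report no numerical comparison. We have also not found a closed bulk form for the even coefficients $\Gamma_{\ell m}$, which do not enter Eq. (22).

*Future avenues.* The main open problem is to exchange the two limits in Eq. (22). A measurement of the front speeds for different $U$, $V$, and $N$ would test the universality of $\tau$.

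## Appendix A: Derivation of the third-order chain

### 1. Perturbation formula

We use the Schrieffer–Wolff transformation in the following form [20]. Let $H^0$ have the eigenvalue $0$, with projector $\mathcal P$, at distance $\Delta$ from the rest of its spectrum. Put $G^0=(1-\mathcal P)/H^0$. Let $V$ be Hermitian, with $\|V\|/\Delta$ below an absolute constant. Then there is an anti-Hermitian, block-off-diagonal operator

$$
S=G^0V\mathcal P-\text{H.c.}+O(\|V\|^2/\Delta^2)
$$

that makes $e^S(H^0+V)e^{-S}$ block diagonal. The $\mathcal P$ block is

$$
\mathcal P\big(V-VG^0V+VG^0VG^0V\big)\mathcal P-\tfrac12\big\{\mathcal PV(G^0)^2V\mathcal P,\ \mathcal PV\mathcal P\big\}+O(\|V\|^4/\Delta^3).\tag{A1}
$$

The construction commutes with complex conjugation.

Suppose that the initial state lies in the range of $\mathcal P$ and that $[O,\mathcal P]=0$. Then evolution by the exact $\mathcal P$ block gives $\langle O(t)\rangle$ up to $O(\|S\|^2\|O\|)$, for all $t$. Indeed, each term linear in $S$ is the expectation of a block-off-diagonal operator in a state of the $\mathcal P$ block, and so vanishes.

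### 2. Removing double occupancy

Take $H^0=H_{\rm int}$ and $V=H_1$. The first-order term is $H_{\rm C}$.

When particles $\ell$ and $\ell+1$ share a site, their spins lie in the range of $\Pi_\ell=(1+\eta\mathcal E_\ell)/2$. The ordered product of creation operators then needs a normalization factor $2^{-1/2}$, and $H_{\rm int}$ acts as $u_\ell$. A hop to the right from a singly occupied site has no phase. A hop to the left onto an occupied site has phase $e^{-i\theta}$. Therefore

$$
(1-\mathcal P)H_1\mathcal P=-\sqrt2\,J\sum_\ell d_\ell\otimes\Pi_\ell .
$$

Since $R_\ell=2\Pi_\ell u_\ell^{-1}$, the second-order term is $-J^2\sum_\ell\hat{\mathcal C}_\ell R_\ell$.

At third order, both intermediate states contain exactly one doubly occupied site, because each is one hop from the hard-core space. The middle step has only two possible forms.

(i) *The pair stays fixed.* The step is then the operator $H^{(\ell)}_{\rm C}$, consisting of the trap energy and the hopping of the other $M-2$ particles into empty sites. The spin factor is $2J^2\Pi_\ell u_\ell^{-2}=J^2R_\ell^2/2$. The anticommutator in Eq. (A1) has the same spin factor.

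(ii) *One member of the pair hops onto a singly occupied neighbor.* For a rightward move, the positions of the three particles must change as

$$
(x-1,x,x+1)\to(x,x,x+1)\to(x,x+1,x+1)\to(x,x+1,x+2).
$$

The three amplitudes are $-\sqrt2J\,\Pi_\ell$, $-2Je^{i\theta}\Pi_{\ell+1}$, and $-\sqrt2Je^{i\theta}$. With the two energy denominators they give $-J^3e^{2i\theta}Y_\ell R_{\ell+1}R_\ell$. The leftward move gives the adjoint.

The effective Hamiltonian on the hard-core space is thus

$$
H_{\rm eff}=H_{\rm C}-J^2\sum_\ell\hat{\mathcal C}_\ell R_\ell+\frac{J^2}{2}\sum_\ell Z_\ell R_\ell^2-J^3\sum_\ell\big(e^{2i\theta}Y_\ell R_{\ell+1}R_\ell+\text{H.c.}\big)+O(U^{-3}),\tag{A2}
$$

with

$$
Z_\ell=d_\ell^\dagger H^{(\ell)}_{\rm C}d_\ell-\tfrac12\{\hat{\mathcal C}_\ell,H_{\rm C}\}.\tag{A3}
$$

### 3. Removing charge excitations

Apply Eq. (A1) again, now with $H^0=H_{\rm C}-E$ and $V=H_{\rm eff}-H_{\rm C}$. Up to $O(U^{-3})$, the block is

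$$
\langle\varphi|H_{\rm eff}|\varphi\rangle-J^4\sum_{\ell,m}\langle\hat{\mathcal C}_\ell G\hat{\mathcal C}_m\rangle R_\ell R_m .
$$

As $\varphi$ is real, $\langle D_\ell\rangle=0$, $\langle Y_\ell\rangle$ is real, and $\langle Z_\ell\rangle$ is even in $\theta$. Equation (8) gives

$$
J^2GD_m\varphi=i\big(H_{>m}-\langle H_{>m}\rangle\big)\varphi .\tag{A4}
$$

It follows that

$$
\langle\hat{\mathcal C}_\ell G\hat{\mathcal C}_m\rangle=\Gamma_{\ell m}+\frac{i\sin\theta}{J^2}\big(\langle A_\ell;H_{>m}\rangle-\langle A_m;H_{>\ell}\rangle\big).
$$

The second part is antisymmetric in $\ell,m$. It multiplies $[R_\ell,R_m]$, so only $|\ell-m|=1$ contributes. The term containing $Y_\ell$ splits as

$$
-J^3\langle Y_\ell\rangle\cos2\theta\,\{R_\ell,R_{\ell+1}\}+J^3\langle Y_\ell\rangle\sin2\theta\; i[R_\ell,R_{\ell+1}].
$$

Together these give Eqs. (10)–(12). Spin observables commute with both projectors, so the dynamical statement follows from Sec. A 1 and Duhamel's formula.

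The remainder can be made explicit. Put $E_*=M(2J+\max|v_j|)$, which bounds $\|H_1\|$. Let $U_*$ be the smallest interaction, and let $\Delta\le2E_*$ be the distance from $E$ to the other charge levels. If $E_*^2/(U_*\Delta)$ is small, the remainders of the two steps sum to at most an absolute constant times $E_*^6/(U_*^3\Delta^2)$.

## Appendix B: The odd signal at all times

Let $H_{\rm eff}(\theta)$ be the exact hard-core block. Its eigenvectors arise from eigenvectors $\chi$ of the exact spin blocks of Sec. A 3.

By hypothesis, the spin levels within each block are separated by gaps of order $1/U$. Equation (17) then gives $\chi=e^{i\Xi_a}\chi^{\rm ev}+O(U^{-2})$, where $\chi^{\rm ev}$ is a real eigenvector of $h^{(2)}+h^{\rm ev}$. Undoing the second Schrieffer–Wolff step yields

$$
\psi=\varphi_a\otimes\chi+J^2\sum_\ell G_a\hat{\mathcal C}_\ell\varphi_a\otimes R_\ell\chi+O(U^{-2}).
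$$

Insert Eqs. (6) and (A4), together with $\Xi_a=J^2\sum_\ell\mathcal C_{a\ell}\tau_{a\ell}R_\ell$. This gives $\psi=(1+iX)\psi^{\rm re}+O(U^{-2})$, where

$$
\psi^{\rm re}=\varphi_a\otimes\chi^{\rm ev}+J^2\sum_\ell G_aA_\ell\varphi_a\otimes R_\ell\chi^{\rm ev}
$$

is real. Since $X$ is a real matrix, $\bar\psi=e^{-2iX}\psi+O(U^{-2})$.

The operator $H_{\rm eff}(-\theta)$ is the complex conjugate of $H_{\rm eff}(\theta)$. It has the eigenvectors $\bar\psi$, with *exactly* the same eigenvalues. Comparing the two spectral decompositions gives

$$
e^{-iH_{\rm eff}(-\theta)t}=e^{-2iX}e^{-iH_{\rm eff}(\theta)t}e^{2iX}+O(U^{-2}),\tag{B1}
$$

with an error independent of $t$. Expanding to first order in $X$ and using Sec. A 1 proves Eq. (20). In the term linear in $X$, replacing $H_{\rm eff}$ by $H$ costs only $O(U^{-2})$.

It remains to show that generic symmetric traps have simple charge spectrum. The discriminant of $H_{\rm C}$ is a polynomial in the $v_j$, so one example suffices. Take $v_j=\Omega\,3^{\lfloor|j-j_c|\rfloor}$, with $j_c$ the center and $\Omega$ large. The one-particle levels form doublets, plus a singlet if $L$ is odd. Many-body levels with different doublet occupations differ at order $\Omega$. Those with equal occupations differ by a signed sum of tunnel splittings. These splittings have distinct orders $\Omega^{1-2|j-j_c|}$, so the sum is nonzero.

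## Appendix C: Bulk coefficients

Set $\mathcal S_\ell=\langle A_\ell;H_{>\ell}\rangle$. For $v=0$, Eq. (11) becomes

$$
\kappa_\ell=\langle Y_\ell\rangle\sin2\theta-\sin\theta\,\langle A_\ell+A_{\ell+1};K_{\ell+1}\rangle+\frac{\sin\theta}{J}(\mathcal S_{\ell+1}-\mathcal S_\ell).\tag{C1}
$$

We show that the local terms converge to their Fermi-sea values and that the last term vanishes. Below, $n=M/L$. The symbol $\lesssim$ and the constant $\zeta>0$ are uniform in $L$ and in the bulk label $\ell$.

### 1. Representation by spinless fermions

Let $f_j$ be the spinless fermions and $\mathcal N_j=\sum_{i<j}n_i$. Each of $1$, $K_\ell$, $A_\ell$, $Y_\ell$, $A_\ell K_{\ell+1}$, and $A_\ell K_\ell$ has the form

$$
O_\ell=\sum_j\delta_{\mathcal N_j,\ell-1}\,O^{(j)},\qquad \delta_{\mathcal N_j,\ell-1}=\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,e^{iq(\mathcal N_j-\ell+1)}.\tag{C2}
$$

Here $O^{(j)}$ is a translate of a fixed number-conserving polynomial on the sites $j,\dots,j+3$. For the identity, $O^{(j)}=n_j$.

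Let $\mathsf h$ be the one-particle hopping matrix. Let $F$ project onto its lowest $M$ levels, and let $\Lambda$ project onto the sites left of $j$. Put $\sigma^2=\ln L$. We use three standard facts about the box.

- In the bulk, $F_{i,i+r}=g_r+O(1/L)$ for fixed $r$, with $g_r=\sin(\pi nr)/(\pi r)$.
- The variance $\operatorname{Var}\mathcal N_j=\|(1-F)\Lambda F\|_2^2$ is $\lesssim\sigma^2$ everywhere and $\gtrsim\sigma^2$ in the bulk [21]. Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm.
- The count $\mathcal N_j$ is distributed as a sum of independent Bernoulli variables [22].

Choose $j_0$ with $|\langle\mathcal N_{j_0}\rangle-\ell|\le1$, and set $w=\sigma^{5/4}$. For $r=|j-j_0|>w$, Bernstein's inequality bounds the probability of $|\mathcal N_j-\ell|\le2$ by $2e^{-\zeta\min(r^2/\sigma^2,\,r)}$. By the Cauchy–Schwarz inequality, these sites contribute less than any power of $1/\sigma$ to the sums below, even with a weight $1+r$. We therefore keep only $|j-j_0|\le w$.

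### 2. Two estimates

Choose $\mu$ between the highest filled and lowest empty levels. Let $B_j$ be the second quantization of $\mathsf b=(1-\Lambda)(\mathsf h-\mu)(1-\Lambda)$, and put $\tilde B_j=B_j-\langle B_j\rangle$.

The variance of $B_j$ is bounded. Indeed, for a filled level $a$ and an empty level $a'$,

$$
\langle a'|(1-\Lambda)(\mathsf h-\mu)|a\rangle=\frac{\mu-\varepsilon_a}{\varepsilon_{a'}-\varepsilon_a}\,\langle a'|[\mathsf h,\Lambda]|a\rangle ,
$$

and the fraction is at most one. Also, $\|[\mathsf h,\Lambda]\|_2\le\sqrt2J$ and $\|(1-\Lambda)\mathsf h\Lambda\|_2\le J$. Hence

$$
\|\tilde B_j\varphi\|=\|(1-F)\mathsf bF\|_2\le(1+\sqrt2)J .
$$

We claim that, for $|q|\le\pi$,

$$
|\langle e^{iq\mathcal N_j}O^{(j)}\rangle|+|\langle e^{iq\mathcal N_j}O^{(j)}\tilde B_j\rangle|\lesssim e^{-\zeta q^2\sigma^2}.\tag{C3}
$$

If in addition $\langle O^{(j)}\rangle=O(1/L)$, then

$$
|\langle e^{iq\mathcal N_j}O^{(j)}\rangle|\lesssim(|q|+1/L)\,e^{-\zeta q^2\sigma^2}.\tag{C4}
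$$

To prove these, let $O$ be a product of $m$ creators and $m$ annihilators of normalized orbitals. Then $O\varphi$ is a Slater determinant of norm at most one, sharing at least $M-m$ orbitals with $\varphi$.

Let $\mathsf u$ be a one-particle unitary with second quantization $\hat{\mathsf u}$. By Hadamard's inequality, $|\langle\hat{\mathsf u}O\rangle|$ is at most the product of the $M-m$ largest singular values of $F\mathsf uF$. Their squares are $1-\xi_a$, with $0\le\xi_a\le1$ and $\sum_a\xi_a=\|(1-F)\mathsf uF\|_2^2$. Thus

$$
|\langle\hat{\mathsf u}O\rangle|\le\exp\big[\tfrac12\big(m-\|(1-F)\mathsf uF\|_2^2\big)\big].
$$

Take $\mathsf u=e^{iq\Lambda}e^{i\lambda\mathsf b}$ with $|\lambda|\le1/J$. Using $\|[\mathsf u,F]\|_2=\sqrt2\,\|(1-F)\mathsf uF\|_2$ and the product rule for commutators,

$$
\|(1-F)\mathsf uF\|_2\ge|e^{iq}-1|\sqrt{\operatorname{Var}\mathcal N_j}-(1+\sqrt2).
$$

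Moving $e^{i\lambda B_j}$ through $O$ only rotates its orbitals. The function $\Phi(\lambda)=\langle e^{iq\mathcal N_j}Oe^{i\lambda\tilde B_j}\rangle$ therefore satisfies $|\Phi|\lesssim e^{-2\zeta q^2\sigma^2}$.

Moreover, $|\Phi''|\lesssim1$. This holds because $\|\tilde B_j\varphi\|$ and $\|[B_j,O]\|$ are bounded and $[B_j,\mathcal N_j]=0$. Taylor's formula with step $\lambda=e^{-\zeta q^2\sigma^2}/J$ gives $|\Phi'(0)|\lesssim e^{-\zeta q^2\sigma^2}$. This proves Eq. (C3).

For $|q|>1/2$, Eq. (C4) follows from Eq. (C3). For $|q|\le1/2$, put $\mathsf u=e^{iq\Lambda}$. The ratio $\langle e^{iq\mathcal N_j}O^{(j)}\rangle/\langle e^{iq\mathcal N_j}\rangle$ obeys Wick's theorem with $F$ replaced by the transition matrix $F(F\mathsf uF)^{-1}F\mathsf u$ [23]. That matrix is $F+O(q)$, so the ratio is $\langle O^{(j)}\rangle+O(q)$. This proves Eq. (C4).

### 3. Convergence

Let $\bar O$ be the infinite-Fermi-sea expectation of $O^{(j)}$ divided by $n$. Put $O'_\ell=O_\ell-\bar O$. Its local density $O^{(j)}-\bar On_j$ has expectation $O(1/L)$. Taking a difference in $\ell$ inserts a factor $e^{-iq}-1$ in Eq. (C2). Equation (C4) therefore gives

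$$
\langle O'_\ell\rangle=O(w/\sigma^2),\qquad\langle O'_{\ell+1}\rangle-\langle O'_\ell\rangle=O(w/\sigma^3).\tag{C5}
$$

All local terms thus converge.

Next, suppose that $\mathcal N_j=\ell-1$ and that particle $\ell$ is at site $j$ or $j+1$. Then $H_{>\ell}$ equals $B_j+\mu(M-\ell+1)$, apart from hopping on the first two bonds from $j$. For $O=A'$ or $O=1$, it follows that

$$
\begin{aligned}
\rho_\ell[O]&\equiv\big\langle O_\ell\big(H_{>\ell}-\langle B_{j_0}\rangle-\mu(M-\ell+1)\big)\big\rangle\\
&=\sum_j\Big\langle\delta_{\mathcal N_j,\ell-1}\Big(O^{(j)}\tilde B_j+\langle B_j-B_{j_0}\rangle\,O^{(j)}+O^{(j)}_{\rm loc}\Big)\Big\rangle ,
\end{aligned}
$$

where $O_{\rm loc}^{(j)}$ is another fixed local polynomial. Since $|\langle B_j-B_{j_0}\rangle|\lesssim|j-j_0|$, Eqs. (C3) and (C4) give

$$
\rho_{\ell+1}[A']-\rho_\ell[A']=O(w/\sigma^2+w^2/\sigma^3),\qquad\rho_\ell[1]=O(w^2/\sigma).
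$$

Also, $\rho_{\ell+1}[1]-\rho_\ell[1]=\mu-\langle\epsilon_{\ell+1}\rangle$ is bounded. Now $\mathcal S_\ell=\rho_\ell[A']-\langle A'_\ell\rangle\rho_\ell[1]$. Together with Eq. (C5), these bounds give

$$
\mathcal S_{\ell+1}-\mathcal S_\ell=O(w/\sigma^2+w^2/\sigma^3+w^3/\sigma^4)=O(\sigma^{-1/4})\to0 .
$$

### 4. Evaluation

In the infinite Fermi sea,

$$
\langle f^\dagger_{i_1}\cdots f^\dagger_{i_m}f_{k_m}\cdots f_{k_1}\rangle=\det[g_{i_a-k_b}].
$$

With $g_0=n$, this gives

$$
n\bar K=2g_1,\qquad n\bar P=n^2-g_1^2,\qquad n\bar b=g_1^2-ng_2 .
$$

The products with $K_{\ell+1}$ describe three moves.

| Operator | Move of the pair | $n\times$ bulk value |
|---|---|---|
| $P_\ell K_{\ell+1}$ | $(j,j+2)\to(j,j+1)$ | $g_1(n-g_2)$ |
| $b_\ell K_{\ell+1}$ | $(j,j+2)\to(j+1,j+2)$ | $g_1(n-g_2)$ |
| $b^\dagger_\ell K_{\ell+1}$ | $(j+1,j+3)\to(j,j+1)$ | $g_1g_2-ng_3+n\bar Y$ |

The last move is $f_j^\dagger f^\dagger_{j+1}(1-n_{j+2})f_{j+3}f_{j+1}$. Its term containing $n_{j+2}$ is the triple shift. We obtain

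$$
\langle A_\ell;K_{\ell+1}\rangle\to-\frac{2g_1}{n^2}\big(n^2+ng_2-2g_1^2\big)+\Big[g_1-g_3+\bar Y-\frac{4g_1}{n^2}\big(g_1^2-ng_2\big)\Big]\cos\theta .
$$

By reflection, $\langle A_{\ell+1};K_{\ell+1}\rangle$ has the same limit. The three-particle quantity $\bar Y$ then cancels in Eq. (C1). Substituting $g_1=ns$, $g_2=nsc$, and $g_3=ns(4c^2-1)/3$ gives Eq. (14). Finally, $\mathcal C=2\bar P+2\bar b\cos\theta$ gives Eq. (13).

## Appendix D: Impurity imbalance

For $t=O(U)$, Result 2 gives $\mathcal A_{\rm s}$ up to $O(U^{-2})$. The imbalance is odd in $\theta$, and $h^{\rm odd}$ is the only odd part of $h$. The coefficient of $1/U$ is therefore the first-order Duhamel term in $h^{\rm odd}$, with evolution by $h^{(2)}$.

In the one-impurity sector, $Uh^{(2)}$ is tridiagonal with bounded entries, up to a constant. The amplitude to travel $r$ places is then at most $({\rm const}\cdot z)^{r}/r!$. The coefficients $\kappa_\ell$ are bounded in the bulk and are $O(M)$ everywhere. We may therefore take $L\to\infty$ entry by entry, using Result 3.

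Let $|r\rangle$ denote the impurity at place $r$. Up to a constant,

$$
R_r=\beta\big(|r\rangle\langle r|+|r+1\rangle\langle r+1|\big)+\frac\eta U\big(|r\rangle\langle r+1|+\text{H.c.}\big),
$$

where $\beta=1/U-(1+\eta)/V$. With $\gamma=J^2\mathcal C/U$, the band of $h^{(2)}+h^{\rm odd}$ in the uniform chain is

$$
\varepsilon(q)={\rm const}-2\eta\gamma\cos q-\frac{4J^3\kappa\beta\eta}{U}\sin q-2\tau\gamma^2\sin2q .\tag{D1}
$$

To first order, the $\sin q$ term only shifts the origin of $q$. It does not affect $p_r$ for a localized initial state. Changing $\eta$ amounts to $q\to q+\pi$, which leaves $\sin2q$ invariant. This is why $V$ and the anyon type drop out.

Take $\eta=-1$ and expand to first order in $\tau$. The amplitude at $r$ is

$$
\int\frac{dq}{2\pi}\,e^{iqr-iz\cos q}\big(1+2i\tau\gamma^2t\sin2q\big)=(-i)^r\big[\mathcal J_r+\tau\gamma^2t\,(\mathcal J_{r-2}-\mathcal J_{r+2})\big].
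$$

The odd part of the distribution is thus

$$
p_r^{\rm odd}=\tau\gamma z\,\mathcal J_r(\mathcal J_{r-2}-\mathcal J_{r+2}).
$$

The sum over $r\ge1$ telescopes, and gives

$$
\mathcal A_{\rm s}=2\tau\gamma z\,(\mathcal J_0\mathcal J_2-\mathcal J_1^2).
$$

Since $\tau\gamma=\kappa J/(\mathcal CU)$, this is Eq. (22). The plateau follows from $z(\mathcal J_1^2-\mathcal J_0\mathcal J_2)\to2/\pi$. The mean displacement is proportional to $\sum_r\mathcal J_r\mathcal J_{r+2}=0$.

Finally, the extremal slopes of Eq. (D1) are $v_{\rm R,L}=2\gamma(1\pm2\tau\gamma)$ to first order. This gives Eq. (23).
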